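\documentclass[10pt]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ptr}{/\!/}
\newcommand{\hptr}{/\!\hat{/}}
\newcommand{\FC}{\mathscr{F}C^\infty}
\newcommand{\FCl}{\mathscr{F}C^\infty_{\mathrm{loc}}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Var}{Var}

\title[Path space inequalities on arbitrary sub-Riemannian manifolds]{Bounded horizontal Ricci curvature and functional inequalities on path space of arbitrary sub-Riemannian manifolds}
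\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J60, 58J65, 53C17}
\keywords{Bounded Ricci curvature, path space, adjoint connection, closability, sub-Riemannian geometry}

\begin{document}

\begin{abstract}
We show that a bound on the horizontal Ricci curvature is equivalent to gradient, log-Sobolev and Poincar\'e inequalities on path space, with Naber's Riemannian constants, on every sub-Riemannian manifold and for every compatible connection. This removes the assumption of a metric preserving complement from a theorem of Cheng, Grong and Thalmaier. Our gradient agrees with theirs on Riemannian foliations and contains a correction in general. We prove that the correction cannot be omitted: on a compact manifold their gradient is closable only if the complement is metric preserving, and even then the inequalities can fail if the complement is not integrable.
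\end{abstract}

\maketitle

\section{Introduction}
The path space of a compact Riemannian manifold carries a gradient, defined by stochastic parallel transport, for which Driver \cite{Dri92} proved an integration by parts formula. Only the Ricci curvature enters this formula, and a bound on it yields Poincar\'e and log-Sobolev inequalities for the Wiener measure \cite{Fang,Hsu97,CHL97}. Naber \cite{Naber} discovered that suitable forms of these inequalities are equivalent to the curvature bound. See \cite{HN18,WW18,FW17,CT18} for other proofs, local versions and refined constants.

We study the same question on a sub-Riemannian manifold $(M,H,g)$, where $g$ is a metric on a bracket-generating subbundle $H\subseteq TM$. Let $\nabla$ be a connection on $H$ with $\nabla g=0$, let $Z$ be a horizontal vector field, and put
$$L=\tr_H\nabla^2_{\times,\times}+Z.$$
The sub-Laplacian of any smooth volume has this form. The diffusion generated by $\frac12L$ solves $dX_t=\ptr_t\circ dB_t+\frac12Z\,dt$, where $\ptr_t$ is parallel transport and $B_t$ is a Brownian motion in $H_x$. The associated Ricci operator is a map $\Ric\colon TM\to H$. Its restriction $\Ric_H$ to $H$ is the \emph{horizontal Ricci operator}.

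For such diffusions, Elworthy, Le Jan and Li \cite{EJL99} developed a calculus on path space based on the damped parallel transport $W_t$ of the adjoint connection; see also \cite{Bell}. Inequalities for the damped gradient have constants independent of the curvature, so they do not characterize it. Totally geodesic Riemannian foliations were treated in \cite{BF15,BFG19}. The work closest to ours is that of Cheng, Grong and Thalmaier \cite{CGT}. They attach a gradient to each complement $V$ of $H$ and state Naber's equivalence for it \cite[Theorem~4.1]{CGT}. They assume that $V$ is \emph{metric preserving}, and that $M$ is compact or satisfies global assumptions such as non-explosion and bounded torsion. The first assumption is restrictive. For instance, no contact structure on a closed hyperbolic $3$-manifold has a metric preserving complement, whatever the metric.

Our main result, Theorem~\ref{th:main}, establishes the equivalence with the same constants for every $(M,H,g)$, every compatible $\nabla$ and every $Z$. On a compact manifold the test functions are the usual cylindrical ones. On a non-compact manifold we localize them, in the spirit of \cite{CW14,WW18}, and then need neither completeness, nor non-explosion, nor a bound on any tensor other than $\Ric_H$. The gradient is obtained by differentiating along the vector fields
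\begin{equation}\label{eq:field}
\ptr_th_t+W_t\int_0^tW_r^{-1}\,\mathbf T(\circ dX_r,\ptr_rh_r),
\end{equation}
where $h$ is a Cameron--Martin path in $H_x$ and $\mathbf T$ is the torsion. The torsion term is what keeps the varied paths horizontal. In \cite{CGT} it is carried forward in time by parallel transport. We carry it by $W$, which describes how the diffusion responds to a displacement of its starting point. This gives Naber's gradient on a Riemannian manifold, and the gradient of \cite{CGT} on a Riemannian foliation.

Since $W$ involves $\Ric$, one should ask whether this choice is needed, and whether the curvature bound has been put in by hand. We therefore allow an arbitrary damping in \eqref{eq:field}, including none. For every choice, the inequalities imply the same bound on $\Ric_H$. On compact manifolds we also prove the following.
\begin{itemize}
\item The gradient of \cite{CGT} is closable, or satisfies a Poincar\'e inequality with some constant at each base point, if and only if $V$ is metric preserving (Corollary~\ref{cor:CGT}).
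\item If $\Ric_H=0$, ours is the only gradient in this family for which the inequalities hold with curvature bound $0$ (Theorem~\ref{th:otherS}).
\item There is a nilmanifold with a non-integrable metric preserving complement and $\Ric_H=0$ on which those inequalities fail for the gradient of \cite{CGT} (Proposition~\ref{pr:nil}).
\end{itemize}
Thus \cite[Theorem~4.1]{CGT} needs a further hypothesis, such as integrability of $V$, and the correction is required even within its stated range. All our references to \cite{CGT} are to the arXiv version.

Section~\ref{sec:conn} collects the facts on connections that we use. In Section~\ref{sec:grad} we define the gradients and prove the derivative and integration by parts formulas. Section~\ref{sec:main} contains the main theorem and a spectral gap estimate. In Section~\ref{sec:choice} we examine the other choices of gradient, and Section~\ref{sec:ex} gives examples.

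\section{Connections on the horizontal bundle}\label{sec:conn}
\subsection{Compatible connections and their adjoints}
Throughout, $M$ is a connected smooth manifold without boundary and $H$ is bracket-generating. The case $H=TM$ is allowed. We define $\sharp\colon T^*M\to H$ by $\langle\sharp\beta,v\rangle=\beta(v)$ for $v\in H$. The letters $A,A',A_i$ denote horizontal vector fields and $Y$ an arbitrary one.

Let $\nabla$ be a linear connection on the vector bundle $H$, with curvature $\mathbf R$. It is \emph{compatible} if $\nabla_Yg=0$ for all $Y$, and \emph{horizontally compatible} if $\nabla_Ag=0$ for all $A$. All our connections are at least horizontally compatible. The torsion and the adjoint of $\nabla$ are
$$\mathbf T(A,A')=\nabla_AA'-\nabla_{A'}A-[A,A'],\qquad \hat\nabla_AY=\nabla_YA+[A,Y].$$
The adjoint differentiates all vector fields and one-forms in horizontal directions. Directly from the definitions,
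\begin{equation}\label{eq:hess}
\hat\nabla_AA'=\nabla_AA'-\mathbf T(A,A'),\qquad
(\hat\nabla_Adf)(Y)=YAf-(\nabla_YA)f=:\nabla^2_{Y,A}f.
\end{equation}
Fix $Z\in\Gamma(H)$. With a local orthonormal frame $(A_i)$ of $H$, set
\begin{gather*}
L=\sum_i\nabla^2_{A_i,A_i}+Z,\qquad
\hat L=\sum_i\big(\hat\nabla_{A_i}\hat\nabla_{A_i}-\hat\nabla_{\nabla_{A_i}A_i}\big)+\hat\nabla_Z,\\
\Ric(Y)=\sum_i\mathbf R(Y,A_i)A_i-\nabla_YZ,\qquad \Ric_H=\Ric|_H.
\end{gather*}
The operator $\Ric_H$ need not be symmetric, and $|\Ric_H|$ denotes its operator norm. The next formula is known \cite{EJL99,GT19}; we include the short proof.

\begin{lemma}[Weitzenb\"ock formula]\label{le:W}
If $\nabla$ is compatible, then $\hat L\,df=dLf+df\circ\Ric$.
\end{lemma}
\begin{proof}
Choose the frame with $\nabla A_i=0$ at $x$, and put $\theta=df|_H$. By \eqref{eq:hess} we have $(\hat\nabla_Adf)(Y)=(\nabla_Y\theta)(A)$. At $x$ we have $\hat\nabla_{A_i}Y=[A_i,Y]$, so
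\begin{align*}
(\hat\nabla_{A_i}\hat\nabla_{A_i}df)(Y)&=\big((\nabla_{A_i}\nabla_Y-\nabla_{[A_i,Y]})\theta\big)(A_i)\\
&=Y(\nabla^2_{A_i,A_i}f)+df(\mathbf R(Y,A_i)A_i).
\end{align*}
Sum over $i$ and add $(\hat\nabla_Zdf)(Y)=YZf-df(\nabla_YZ)$.
\end{proof}

\begin{lemma}\label{le:bracket}
Let $\mathcal B$ be a set of smooth one-forms that is stable under all $\hat\nabla_A$. If all elements of $\mathcal B$ vanish on $H$, then they are zero.
\end{lemma}
\begin{proof}
Suppose that all $\beta\in\mathcal B$ annihilate the vector field $Y$. Then
$$\beta([A,Y])=A(\beta(Y))-(\hat\nabla_A\beta)(Y)-\beta(\nabla_YA)=0.$$
By induction they annihilate all iterated brackets of horizontal vector fields.
\end{proof}

\subsection{Connections given by a complement}\label{sec:compl}
Let $TM=H\oplus V$. By the Koszul formula there is a unique horizontally compatible connection $\nabla^{g,V}$ on $H$ with $\mathbf T(H,H)\subseteq V$ and $\nabla^{g,V}_UA=\pr_H[U,A]$ for $U\in\Gamma(V)$; see \cite[Section~2.4]{CGT}. Define $\tau_U\colon H\to H$ by $\langle\tau_UA,A'\rangle=\frac12(\nabla^{g,V}_Ug)(A,A')$. The complement is \emph{metric preserving} if $\tau=0$, that is, if $\nabla^{g,V}$ is compatible. For an arbitrary complement,
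\begin{equation}\label{eq:Hl}
\nabla^V_YA=\nabla^{g,V}_YA+\tau_{\pr_VY}A
\end{equation}
is a compatible connection with the same sub-Laplacian. It is the horizontal part of Hladky's connection \cite{Hla12}.

\begin{lemma}\label{le:RicV}
Let $V$ be metric preserving, $\nabla=\nabla^{g,V}$ and $Z=0$. For $U\in\Gamma(V)$,
$$\langle\Ric(U),A\rangle=\sum_i\big\langle\pr_H[U,\pr_V[A_i,A]],A_i\big\rangle.$$
In particular $\Ric(V)=0$ if $V$ is integrable.
\end{lemma}
\begin{proof}
View $\pr_H$ as an $H$-valued one-form. The two-form $d^\nabla\pr_H$ vanishes if one argument is horizontal, and equals $-\pr_H[U,U']$ on sections $U,U'$ of $V$. Evaluating $d^\nabla d^\nabla\pr_H=\mathbf R\wedge\pr_H$ on $(A_i,A,U)$ gives
$$\pr_H[\pr_V[A_i,A],U]=\mathbf R(A,U)A_i+\mathbf R(U,A_i)A.$$
Pair this with $A_i$, sum over $i$, and use that $\mathbf R$ takes skew-symmetric values.
\end{proof}
A trace of this type appears in the discussion of non-integrable complements in \cite{GT16}. It is missing from \cite[Lemma~3.5]{CGT}, which asserts that $\Ric(V)=0$ for every metric preserving $V$.

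\section{Diffusions and a corrected gradient on path space}\label{sec:grad}
\subsection{Transport along the diffusion}
Let $B$ be a Brownian motion in $H_x$ with completed filtration $(\sF_t)$. Let $X$ solve $dX_t=\ptr_t\circ dB_t+\frac12Z\,dt$, $X_0=x$, up to its lifetime. Here $\ptr_t\colon H_x\to H_{X_t}$ is the isometry given by $\nabla$-parallel transport. Let $\hptr_t\colon T_xM\to T_{X_t}M$ be parallel transport for $\hat\nabla$, and write $\hat\nabla_t=\hptr_t\frac d{dt}\hptr_t^{-1}$. If $Y_t$ is an adapted vector field along $X$ with $\hptr_t^{-1}Y_t$ absolutely continuous, It\^o's formula for a one-form $\beta$ reads
\begin{equation}\label{eq:Ito}
d\big(\beta(Y_t)\big)=(\hat\nabla_{\ptr_tdB_t}\beta)(Y_t)+\tfrac12(\hat L\beta)(Y_t)\,dt+\beta(\hat\nabla_tY_t)\,dt.
\end{equation}

Let $S\colon TM\to H$ be a smooth bundle map. Define $W^S_t\colon T_xM\to T_{X_t}M$ by
$$\hat\nabla_tW^S_t=-\tfrac12SW^S_t,\qquad W_0^S=\id,$$
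and put $W^S_{s,t}=W^S_t(W^S_s)^{-1}$. For $s\le t$ define $J^S_{s,t}\colon H_x\to T_{X_t}M$ by
\begin{equation}\label{eq:J}
J^S_{s,t}=\ptr_t+W^S_t\int_s^t(W^S_r)^{-1}\mathbf T(\circ dX_r,\ptr_r\,\cdot\,).
\end{equation}
By \eqref{eq:hess}, $d((W_r^S)^{-1}\ptr_r)=(W_r^S)^{-1}\big(\frac12S\ptr_r\,dr-\mathbf T(\circ dX_r,\ptr_r\,\cdot\,)\big)$. Hence
\begin{equation}\label{eq:Jode}
J^S_{s,t}=W^S_{s,t}\ptr_s+\frac12\int_s^tW^S_{r,t}S\ptr_r\,dr,\qquad
\hat\nabla_tJ^S_{s,t}=-\frac12S(J^S_{s,t}-\ptr_t).
\end{equation}
So $J^S_{s,t}$ is continuous in $(s,t)$, and $J^S_{r+s,r+t}\ptr_r^{-1}$ is the map $J^S_{s,t}$ of the shifted path $X_{r+\cdot}$. We write $W=W^{\Ric}$ for the damped parallel transport.

\subsection{Test functions and gradients}
Fix $T>0$. Let $\eta\in C_0^\infty(M)$ with $0\le\eta\le1$ and $\eta(x)>0$. Let $\sigma$ be the exit time of $X$ from $\Omega=\{\eta>0\}$, and put
$$\psi=\eta^{-4}-1,\qquad \chi_t=1_{\{t<\sigma\}}\exp\Big(-\int_0^t\psi(X_r)\,dr\Big).$$
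We denote by $\FCl$ the set of all functions
$$F=c+f(X_{t_0},\dots,X_{t_n})\,\chi_T,\qquad 0=t_0<\dots<t_n=T,$$
with $c\in\mathbb R$, $f\in C_0^\infty(M^{n+1})$ and $\eta$ as above. If $M$ is compact, $\eta\equiv1$ gives $\chi\equiv1$, and we obtain the algebra $\FC$ of cylindrical functions. The differential of $F$ along a vector field $Y_t$ is
$$dF(Y)=\chi_T\Big(\sum_{i=0}^nd_if(Y_{t_i})-f\int_0^Td\psi(Y_r)\,dr\Big),$$
understood as $0$ on $\{\sigma\le T\}$.

\begin{definition}
For $s\in[0,T]$, define $D^S_sF,\tilde D_sF\in H_x$ by
$$\langle D^S_sF,v\rangle=dF\big(1_{[s,T]}J^S_{s,\cdot}\,v\big),\qquad
\langle\tilde D_sF,v\rangle=dF\big(1_{[s,T]}W_{s,\cdot}\ptr_sv\big),\qquad v\in H_x.$$
We call $D=D^{\Ric}$ the \emph{gradient} and $\tilde D$ the \emph{damped gradient}. We also write $D_0\E_x[F]=\sharp\,d_x\E_x[F]$.
\end{definition}
Integration by parts in time shows that $\int_0^T\langle D_sF,\dot h_s\rangle\,ds$ is the derivative of $F$ along \eqref{eq:field}.

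\begin{remark}\label{re:old}
If $\mathbf T=0$, then $J^S_{s,t}=\ptr_t$ and $D^S$ is the parallel gradient of \cite{Naber}.

Now let $\nabla=\nabla^{g,V}$ and $Z=0$. Then $\hat\nabla_AU=\pr_V[A,U]$ for $U\in\Gamma(V)$. So $\hptr_t$ preserves $V$ and agrees there with the parallel transport of \cite{CGT}. As $\mathbf T(H,H)\subseteq V$, formula \eqref{eq:J} shows that $D^0$, the case $S=0$, is the gradient of \cite[Section~3.2]{CGT}. If $\Ric(V)=0$, then $W_t=\hptr_t$ on $V$ and $D=D^0$. By Lemma~\ref{le:RicV}, this holds if $V$ is metric preserving and integrable.
\end{remark}

To compare the gradients, we use the $\sF_r$-measurable endomorphisms of $H_x$
\begin{equation}\label{eq:R}
R^S_{s,r}=\Ric_{\ptr_r}+\ptr_r^{-1}(\Ric-S)(J^S_{s,r}-\ptr_r),\qquad \Ric_{\ptr_r}=\ptr_r^{-1}\Ric_H\ptr_r.
\end{equation}

\begin{theorem}\label{th:formulas}
Let $\nabla$ be compatible and $F\in\FCl$.
\begin{enumerate}[\rm (a)]
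\item (Derivative formula) $D_0\E_x[F]=\E_x[\tilde D_0F]$.
\item (Clark--Ocone formula) $F=\E_x[F]+\int_0^T\langle\E_x[\tilde D_rF|\sF_r],dB_r\rangle$.
\item For $s\in[0,T]$,
$$D^S_sF=\tilde D_sF+\frac12\int_s^T(R^S_{s,r})^*\tilde D_rF\,dr.$$
\item (Integration by parts) For a Cameron--Martin path $h$ in $H_x$ with $h_0=0$,
$$\E_x\int_0^T\langle D^S_sF,\dot h_s\rangle\,ds=\E_x\Big[F\int_0^{T\wedge\sigma}\Big\langle\dot h_r+\frac12\int_0^rR^S_{s,r}\dot h_s\,ds,\,dB_r\Big\rangle\Big].$$
\end{enumerate}
\end{theorem}
For $S=\Ric$ the integrand in (d) is $\dot h_r+\frac12\Ric_{\ptr_r}h_r$, exactly as in Driver's formula. For compact $M$, parts (a) and (b) belong to the theory of \cite{EJL99}. We prove them in the localized form that we need.

\subsection{Proof of Theorem~\ref{th:formulas}}
Fix an auxiliary Riemannian metric. Relative to its parallel transport, $W^S_t$ and its inverse solve linear It\^o equations whose coefficients are bounded up to time $\sigma$. By \eqref{eq:Jode}, the variable
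$$\Xi=\sup_{s\le t\le T\wedge\sigma}\big(|W_{s,t}|+|J^S_{s,t}|\big)$$
therefore has moments of all orders, uniformly in $x$.

Multiply the vector fields that drive $\ptr_t$ on the orthonormal frame bundle of $H$ by a function in $C_0^\infty(M)$ equal to $1$ near $\bar\Omega$. The resulting stochastic flow is smooth, and its derivatives have moments of all orders \cite{Kun90}. It projects to a diffusion $\bar X$ that equals $X$ up to time $\sigma$. Let $\Lambda$ be $1$ plus the $\frac13$-H\"older constant of $\eta(\bar X_\cdot)$ on $[0,T]$. By Kolmogorov's criterion, $\Lambda$ has moments of all orders, uniformly in $x$.

\begin{lemma}\label{le:cut}
For every integer $m\ge1$ and all $t\le T$ with $t<\sigma$,
$$\chi_t\sup_{r\le t}\eta(X_r)^{-m}\le C_m\e^T\big(\Lambda^{3m}+\eta(x)^{-m}\big).$$
On $\{\sigma\le T\}$ the left side tends to $0$ as $t\uparrow\sigma$.
\end{lemma}
\begin{proof}
Let $\delta=\min_{r\le t}\eta(X_r)$. If $t\le(\delta/\Lambda)^3$, then $\eta(x)\le2\delta$ and the bound follows. Otherwise $\eta(X_r)\le2\delta$ on a subinterval of $[0,t]$ of length $(\delta/\Lambda)^3$, so
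$$\chi_t\le\exp\big(T-(16\,\delta\Lambda^3)^{-1}\big)\le\e^Tm!\,(16\,\delta\Lambda^3)^m.$$
For the last claim, use the bound with $m+1$.
\end{proof}
Since $|d\psi|\le C\eta^{-5}$, it follows that $\sup_s|D^S_sF|$ and $\sup_s|\tilde D_sF|$ have moments of all orders.

For $t\in[t_k,t_{k+1}]$, $\mathbf y=(y_0,\dots,y_k)\in M^{k+1}$ and $y\in\Omega$, put
$$u_k(t,\mathbf y,y)=\E_y\big[f(\mathbf y,X_{t_{k+1}-t},\dots,X_{t_n-t})\,\chi_{T-t}\big].$$

\begin{lemma}\label{le:u}
The function $u_k$ is smooth and satisfies $\partial_tu_k+\frac12Lu_k=\psi u_k$, with $L$ acting on $y$. Moreover $u_k$ and $d_{y_i}u_k$ are bounded, and $|d_yu_k|\le C\eta(y)^{-5}$.
\end{lemma}
\begin{proof}
Replace $X$ by $\bar X$ and $\eta$ by $\eta+\ve$, and drop the indicator in $\chi$. This gives a Feynman--Kac expectation for a smooth flow and a smooth potential that is constant outside a compact set. It is smooth and solves the equation on $\Omega$, with $(\eta+\ve)^{-4}-1$ in place of $\psi$.

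Each differentiation in $y$ under the expectation produces derivatives of the flow and at most a factor $\sup_r(\eta(\bar X_r)+\ve)^{-5}$. The proof of Lemma~\ref{le:cut} applies to $\eta+\ve$. So derivatives of order $j$ in $y$, and of any fixed order in $\mathbf y$, are bounded by $C\eta(y)^{-5j}$, uniformly in $\ve$. The equation then bounds the time derivatives locally. As $\ve\downarrow0$ the modified weight tends to $\chi_{T-t}$; on $\{\sigma\le T-t\}$ this again follows from the proof of Lemma~\ref{le:cut}. The Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

Below, $u_k$ and its derivatives are evaluated at $(t,X_{t_0},\dots,X_{t_k},X_t)$. The Markov property gives $\E_x[F|\sF_t]=c+\chi_tu_k$, and hence
\begin{equation}\label{eq:mart}
d\,\E_x[F|\sF_t]=\chi_t\,d_yu_k(\ptr_tdB_t).
\end{equation}
Compatibility has not been used so far.

\begin{proof}[Proof of Theorem~\ref{th:formulas}]
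(a) For $v\in H_x$ and $t\in[t_k,t_{k+1}]$ with $t<\sigma$, set
$$N_t=\chi_t\Big(\sum_{i\le k}d_{y_i}u_k(W_{t_i}v)+d_yu_k(W_tv)-u_k\int_0^td\psi(W_rv)\,dr\Big).$$
This process is continuous, because $u_k(t_{k+1},\mathbf y,y)=u_{k+1}(t_{k+1},\mathbf y,y,y)$. By Lemma~\ref{le:u}, $\chi_tu_k$ and $\chi_td_{y_i}u_k$ have no drift. By \eqref{eq:Ito} and Lemma~\ref{le:W}, the drift of $\chi_td_yu_k(W_tv)$ is
$$\chi_t\big(d_y(\partial_tu_k+\tfrac12Lu_k)-\psi\,d_yu_k\big)(W_tv)=\chi_tu_k\,d\psi(W_tv).$$
The last term of $N_t$ cancels it, so $N$ is a local martingale before $\sigma$.

We have $|N_t|\le C\,\Xi\,\chi_t\sup_{r\le t}\eta(X_r)^{-5}$. By Lemma~\ref{le:cut}, $\sup_t|N_t|$ is integrable, and $N_t\to0$ as $t\uparrow\sigma$ on $\{\sigma\le T\}$. Therefore
$$d_x\E_x[F](v)=N_0=\E_x[N_T1_{\{T<\sigma\}}]=\E_x\langle\tilde D_0F,v\rangle.$$

(b) For $t_k<t<t_{k+1}$, apply (a) at the base point $X_t$ to the function that defines $u_k$. The Markov property gives $\chi_td_yu_k(\ptr_tv)=\E_x[\langle\tilde D_tF,v\rangle|\sF_t]$. Insert this in \eqref{eq:mart}.

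(c) By \eqref{eq:Jode} and \eqref{eq:R}, $(\hat\nabla_t+\frac12\Ric)J^S_{s,t}=\frac12\ptr_tR^S_{s,t}$. Variation of constants gives
$$J^S_{s,t}=W_{s,t}\ptr_s+\frac12\int_s^tW_{r,t}\ptr_rR^S_{s,r}\,dr.$$
Apply $dF$ and use Fubini's theorem.

(d) Let $\dot k_r$ be the integrand on the right, set to $0$ after $\sigma$. It is adapted and square integrable. By (c), the left side equals $\E_x\int_0^T\langle\tilde D_rF,\dot k_r\rangle\,dr$. Now use (b) and the It\^o isometry.
\end{proof}

\section{Curvature bounds and functional inequalities}\label{sec:main}
\subsection{The characterization}
For a constant $K\ge0$, write
$$\Theta_r(F)=\e^{\frac K2(T-r)}\,\E_x\Big[|D_rF|^2+\frac K2\int_r^T\e^{\frac K2(s-r)}|D_sF|^2\,ds\Big].$$

\begin{theorem}[Characterization of bounded horizontal Ricci curvature]\label{th:main}
Let $(M,H,g)$ be any sub-Riemannian manifold, $\nabla$ any compatible connection on $H$, and $Z\in\Gamma(H)$. The bound
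\begin{equation}\label{eq:K}
|\Ric_H|\le K\quad\text{on }M
\end{equation}
is equivalent to each of the following statements, required for all $x\in M$, all $0<t\le T<\infty$ and all $F\in\FCl$.
\begin{enumerate}[\rm (i)]
\item $\displaystyle|D_0\E_x[F]|\le\E_x\Big[|D_0F|+\frac K2\int_0^T\e^{\frac K2s}|D_sF|\,ds\Big]$.
\item $|D_0\E_x[F]|^2\le\Theta_0(F)$.
\item (Log-Sobolev inequality)
$$\E_x\big[\E_x[F^2|\sF_t]\log\E_x[F^2|\sF_t]\big]-\E_x[F^2]\log\E_x[F^2]\le2\int_0^t\Theta_r(F)\,dr.$$
\item (Poincar\'e inequality)
$$\E_x\big[\E_x[F|\sF_t]^2\big]-\E_x[F]^2\le\int_0^t\Theta_r(F)\,dr.$$
\item Inequality {\rm(ii)} holds whenever $F=\phi(X_0,X_T)\chi_T$.
\end{enumerate}
If $M$ is compact, $\FCl$ may be replaced by $\FC$. Moreover, each of {\rm(i)--(v)} still implies \eqref{eq:K} when $D$ is replaced by $D^S$, for any $S$.
\end{theorem}

Through the connection \eqref{eq:Hl}, the theorem applies to every complement $V$. If $V$ is metric preserving and integrable and $Z=0$, then (i)--(iv) are the inequalities of \cite[Theorem~4.1]{CGT}, by Remark~\ref{re:old}.

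\subsection{Proof of Theorem~\ref{th:main}}
We first derive the inequalities from \eqref{eq:K}, using the martingale method of \cite{CHL97,Naber}. That this method needs only a bounded Ricci process in the integration by parts formula was emphasized in \cite{FP00}.

\begin{proof}[Proof of Theorem~\ref{th:main}, Part I]
Assume \eqref{eq:K}. For $S=\Ric$ we have $R^S_{s,r}=\Ric_{\ptr_r}$, so Theorem~\ref{th:formulas}(c) gives $|\tilde D_rF|\le|D_rF|+\frac K2\int_r^T|\tilde D_sF|\,ds$. By Gronwall's lemma,
\begin{equation}\label{eq:Gr}
|\tilde D_rF|\le|D_rF|+\frac K2\int_r^T\e^{\frac K2(s-r)}|D_sF|\,ds.
\end{equation}
With $r=0$ and Theorem~\ref{th:formulas}(a), this proves (i).

The measure $\delta_r+\frac K2\e^{K(s-r)/2}ds$ on $[r,T]$ has mass $\e^{K(T-r)/2}$. So the Cauchy--Schwarz inequality turns \eqref{eq:Gr} into $\E_x|\tilde D_rF|^2\le\Theta_r(F)$. By Theorem~\ref{th:formulas}(b), the left side of (iv) equals
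\begin{equation}\label{eq:var}
\int_0^t\E_x\big|\E_x[\tilde D_rF|\sF_r]\big|^2\,dr,
\end{equation}
and (iv) follows.

For (iii), note that $\chi_T^2$ is the weight that belongs to the cutoff $\eta(2-\eta^4)^{-1/4}$. So $F^2$ is a sum of elements of $\FCl$, and the Clark--Ocone formula holds for it with $\tilde D_r(F^2)=2F\tilde D_rF$. Let $G_t=\E_x[F^2|\sF_t]+\ve$. It\^o's formula and the conditional Cauchy--Schwarz inequality give
$$\E_x[G_t\log G_t]-G_0\log G_0=2\,\E_x\int_0^t\frac{|\E_x[F\tilde D_rF|\sF_r]|^2}{G_r}\,dr\le2\int_0^t\E_x|\tilde D_rF|^2\,dr.$$
Let $\ve\downarrow0$.
\end{proof}

In the rest of the proof $S$ is arbitrary, and $\Theta_r$ is formed with $D^S$.

\begin{lemma}\label{le:short}
Let $v,w\in H_x$, and let $\eta=1$ near $x$. There is $\phi\in C_0^\infty(M^2)$ such that $F=\phi(X_0,X_T)\chi_T$ satisfies, as $T\downarrow0$,
$$\Theta_0(F)-|D_0\E_x[F]|^2=T\Big(\langle\Ric_Hv,w\rangle+\frac K2\big(|v|^2+|w|^2\big)\Big)+O(T^{3/2}),$$
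uniformly for bounded $K$.
\end{lemma}
\begin{proof}
Let $(e_i)$ be an orthonormal basis of $H_x$. Choose $f,a_i,b_i\in C_0^\infty(M)$ such that, at $x$ and for all $u\in H_x$,
\begin{gather*}
\sharp df=w,\qquad a_i=0,\qquad \sharp da_i=e_i,\\
b_i=\langle v-w,e_i\rangle,\qquad db_i(u)=-(\hat\nabla_udf)(e_i).
\end{gather*}
Put $\phi(y,y')=f(y')+\sum_ia_i(y)b_i(y')$.

Error terms below are meant in every $L^p$, uniformly in $s\in(0,T]$. The probability of leaving a fixed neighborhood of $x$ before time $T$ is $O(T^m)$ for every $m$, and the gradients have bounded moments for $T\le1$. We may therefore stop all processes when $X$ leaves a small chart on which $\eta=1$. For paths that stay in this chart,
$$\langle D^S_0F,e_i\rangle=b_i(X_T)+df(J^S_{0,T}e_i),\qquad \langle D^S_sF,e_i\rangle=df(J^S_{s,T}e_i).$$
In the chart, each of the transports moves by $O(\sqrt T)$ during $[0,T]$. Hence
$$D^S_sF=w+O(\sqrt T),\quad \tilde D_sF=w+O(\sqrt T),\quad R^S_{0,s}=\Ric_H|_x+O(\sqrt T).$$

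The process $b_i(X_t)+df(J^S_{0,t}e_i)$ starts at $\langle v,e_i\rangle$. By \eqref{eq:Ito} and the choice of $db_i$, its diffusion coefficient vanishes at $t=0$, and so is $O(\sqrt t)$. Thus $D^S_0F=v+O(T)$, and $\E_x|D_0^SF|^2=|\E_xD_0^SF|^2+O(T^2)$. It follows that
$$\Theta_0(F)=|\E_xD^S_0F|^2+\tfrac12KT\big(|v|^2+|w|^2\big)+O(T^{3/2}).$$
On the other hand, Theorem~\ref{th:formulas}(a) and (c) give
$$D_0\E_x[F]=\E_xD^S_0F-\tfrac12T\Ric_H^*w+O(T^{3/2}).$$
Take the squared norm and subtract.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, Part II]
``(i)$\Rightarrow$(ii)$\Rightarrow$(v)''. The first step is the Cauchy--Schwarz inequality as in Part~I, and the second is trivial.

``(iii)$\Rightarrow$(iv)''. Apply (iii) to $1+\ve F$, divide by $2\ve^2$ and let $\ve\to0$.

``(iv)$\Rightarrow$(ii)''. By \eqref{eq:var} and Jensen's inequality,
$$\int_0^t|\E_x\tilde D_rF|^2\,dr\le\int_0^t\Theta_r(F)\,dr.$$
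If $f$ does not depend on its first argument, both integrands are continuous at $r=0$. Dividing by $t$ and letting $t\downarrow0$ gives $|\E_x\tilde D_0F|^2\le\Theta_0(F)$, which is (ii).

For general $F$, replace $X_0$ by $X_\ve$ to obtain $F_\ve$. As $\ve\downarrow0$, we have $\tilde D_0F_\ve\to\tilde D_0F$ and $D^S_sF_\ve\to D^S_sF$ for every $s\in[0,T]$, with a common bound in $L^2$. So (ii) passes to $F$.

``(v)$\Rightarrow$\eqref{eq:K}''. Lemma~\ref{le:short} gives $-\langle\Ric_Hv,w\rangle\le K$ for all unit vectors $v,w\in H_x$.

If $M$ is compact, every step can be carried out with $\eta\equiv1$.
\end{proof}

\begin{remark}
Suppose that $\mathbf T(H,H)$ lies in a complement $V$. In Lemma~\ref{le:short} choose $f$ with $df(V_x)=0$. Then $\nabla^2f$ is symmetric on $H_x$, and we can make it vanish there. The $b_i$ can then be taken constant near $x$. For $v=\pm w$ this amounts to testing with $f(X_T)$ and $f(X_T)-2f(X_0)$, as in \cite[Theorem~4.1(v)]{CGT}. These two families suffice when $\Ric_H$ is symmetric.
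\end{remark}

\begin{remark}
Part~I uses only Theorem~\ref{th:formulas}. On a non-compact manifold it therefore also applies to cylindrical functions without cutoff, provided that $X$ does not explode and Theorem~\ref{th:formulas}(a),(b) hold for them. This is what is assumed in \cite[Section~3.7]{CGT}. We do not claim that it follows from \eqref{eq:K}.
\end{remark}

\subsection{A spectral gap estimate}
For compact $M$, consider $D^S$ as an operator from $\FC\subseteq L^2(\mathbb P_x)$ to $\mathbb L=L^2(\mathbb P_x\otimes ds;H_x)$. Since $B$ can be recovered from $X$, the space $\FC$ is dense in $L^2(\sF_T,\mathbb P_x)$.

If $\nabla$ is compatible, then $D^S$ is closable. Indeed, apply Theorem~\ref{th:formulas}(d) to a product $FG$. It shows that the elements $G\dot h$ with $G\in\FC$ lie in the domain of the adjoint of $D^S$, and they span a dense subspace of $\mathbb L$.

\begin{corollary}\label{cor:gap}
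Let $M$ be compact, $\nabla$ compatible, $K=\max|\Ric_H|$ and $C_T=\frac12(\e^{KT}+1)$. The closure of $\mathscr E(F,F)=\E_x\int_0^T|D_sF|^2ds$ satisfies
$$\Var_x(F)\le C_T\,\mathscr E(F,F),\qquad \E_x\Big[F^2\log\frac{F^2}{\E_x[F^2]}\Big]\le2C_T\,\mathscr E(F,F).$$
In particular, its generator has a spectral gap of at least $1/C_T$.
\end{corollary}
\begin{proof}
Take $t=T$ in (iii) and (iv). By Fubini's theorem,
\begin{equation}\label{eq:CT}
\int_0^T\Theta_r(F)\,dr=\frac12\int_0^T\big(\e^{\frac K2(T+s)}+\e^{\frac K2(T-s)}\big)\E_x|D_sF|^2\,ds\le C_T\,\mathscr E(F,F).
\end{equation}
Both inequalities pass to the closure.
\end{proof}

\section{On the choice of gradient}\label{sec:choice}
In this section $M$ is compact and the test functions are those in $\FC$. The labels (i)--(iv) refer to the inequalities of Theorem~\ref{th:main}, written for the gradient under discussion.

\subsection{Necessity of compatibility and of the correction}

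\begin{theorem}\label{th:rigid}
Let $\nabla$ be horizontally compatible and let $S$ be arbitrary. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item $\nabla$ is compatible.
\item $D^S$ is closable for some, or equivalently all, $x$ and $T$.
\item For each $x$ there are $T,C>0$ with $\Var_x(F)\le C\|D^SF\|^2_{\mathbb L}$ for all $F\in\FC$.
\item There are $K$ and $T$ such that {\rm(ii)} holds for $D^S$ at every $x$.
\end{enumerate}
\end{theorem}
An infinitesimal counterpart is \cite[Proposition~3.1]{GT19}, according to which a Weitzenb\"ock formula requires the adjoint of a compatible connection.

\begin{theorem}\label{th:otherS}
Let $\nabla$ be compatible and let $S$ be arbitrary.
\begin{enumerate}[\rm (a)]
\item The bound \eqref{eq:K} holds if and only if there is $C\ge0$ such that, for all $T\le1$, inequality {\rm(ii)} holds for $D^S$ with $K+C\sqrt T$ in place of $K$. The same is true for {\rm(iv)}.
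\item Each of {\rm(i)--(iv)} holds for $D^S$ with $K=0$ if and only if $\Ric_H=0$ and $D^S=D$. For $S=0$, this is the case if and only if $\Ric=0$ on all of $TM$.
\end{enumerate}
\end{theorem}

With $S=0$, part (a) characterizes \eqref{eq:K} through a gradient whose definition involves no curvature. For the gradient of \cite{CGT} we obtain the following.

\begin{corollary}\label{cor:CGT}
Let $V$ be any complement, $\nabla=\nabla^{g,V}$ and $Z=0$.
\begin{enumerate}[\rm (a)]
\item $D^0$ is closable if and only if $V$ is metric preserving. This is also equivalent to a Poincar\'e inequality for $D^0$, with some constant, at each base point.
\item If $V$ is integrable, each of {\rm(i)--(iv)} holds for $D^0$ if and only if $V$ is metric preserving and $|\Ric_H|\le K$.
\item For any $V$, each of {\rm(i)--(iv)} holds for $D^0$ with $K=0$ if and only if $V$ is metric preserving and $\Ric=0$ on $TM$.
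\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is Theorem~\ref{th:rigid}. The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) do not use compatibility. So by Theorem~\ref{th:rigid}, each of (i)--(iv) forces $V$ to be metric preserving. Now (b) follows from Remark~\ref{re:old} and Theorem~\ref{th:main}, and (c) from Theorem~\ref{th:otherS}(b).
\end{proof}
For $K>0$ and a metric preserving $V$ with $\Ric(V)\ne0$, we have no exact criterion for the inequalities for $D^0$.

\subsection{Proof of Theorem~\ref{th:rigid}}
The idea is that a connection which is not compatible changes the quadratic variation of the path. This produces functions that tend to zero while their gradients do not.

Fix $x$ and $T$. Let $\mathcal G$ be the closure of $\{(F,D^SF):F\in\FC\}$ in $L^2(\mathbb P_x)\oplus\mathbb L$, and let $\mathcal N=\{\xi:(0,\xi)\in\mathcal G\}$. Both are closed subspaces, hence weakly closed. Closability means that $\mathcal N=0$. For a one-form $\beta$, define $\ell_t(\beta)\in\mathbb L$ by
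$$\langle\ell_t(\beta)_s,v\rangle=1_{\{s\le t\}}\,\beta(J^S_{s,t}v),$$
so that $D^S(f(X_t))=\ell_t(df)$. Let $\mathcal B$ be the smallest $C^\infty(M)$-module of one-forms that is stable under all $\hat\nabla_A$ and contains the forms
$$\beta_a(Y)=(\nabla_Yg)(\sharp da,\sharp da),\qquad a\in C^\infty(M).$$

\begin{lemma}\label{le:null}
For all $\beta\in\mathcal B$ and $0<t<T$, we have $\ell_t(\beta)\in\mathcal N$.
\end{lemma}
\begin{proof}
We first show that $G\mathcal N\subseteq\mathcal N$ for $G\in\FC$. Suppose that $(F_n,D^SF_n)\to(0,\xi)$. By dominated convergence, $G\sin F_n\to0$ and
$$D^S(G\sin F_n)=G\cos F_n\,D^SF_n+\sin F_n\,D^SG\to G\xi.$$

Next, let $a\in C^\infty(M)$ and $\Delta_\ve=a(X_{t+\ve})-a(X_t)$. We claim that for every one-form $\beta$, weakly as $\ve\downarrow0$,
\begin{equation}\label{eq:weak}
\ve^{-1}\Delta_\ve\big(\ell_{t+\ve}(\beta)-\ell_t(\beta)\big)\rightharpoonup\ell_t(\hat\nabla_{\sharp da}\beta),\qquad
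\ve^{-1}\Delta_\ve^2\rightharpoonup|\sharp da|^2(X_t).
\end{equation}
Consider the first expression. Its part with $s\in(t,t+\ve]$ is bounded in $\mathbb L$ and has shrinking support, so it tends weakly to $0$. For $s\le t$ it is $\ve^{-1}$ times a product of increments of two It\^o processes. Their coefficients are continuous and have bounded moments, uniformly in $s$. So this part is bounded in $\mathbb L$. Its conditional expectation given $\sF_t$ converges in $\mathbb L$ to the derivative of the covariation, which by \eqref{eq:Ito} is
$$\sum_ida(\ptr_te_i)\,(\hat\nabla_{\ptr_te_i}\beta)(J^S_{s,t}\,\cdot\,)=(\hat\nabla_{\sharp da}\beta)(J^S_{s,t}\,\cdot\,).$$
The remainder $\rho_\ve$ is bounded in $\mathbb L$, is $\sF_{t+\ve}$-measurable, and satisfies $\E_x[\rho_\ve|\sF_t]=0$. For $\zeta\in\mathbb L$, right continuity of the filtration gives
$$\langle\rho_\ve,\zeta\rangle_{\mathbb L}=\big\langle\rho_\ve,\E_x[\zeta|\sF_{t+\ve}]-\E_x[\zeta|\sF_t]\big\rangle_{\mathbb L}\to0.$$
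This proves the first limit in \eqref{eq:weak}. The second follows in the same way.

Let $\mathcal A$ be the set of all $\beta$ with $\ell_t(\beta)\in\mathcal N$ for every $t\in(0,T)$. By the first step it is a $C^\infty(M)$-module. By the first step and \eqref{eq:weak} it is stable under $\hat\nabla_{\sharp da}$. The fields $\sharp da$ generate the module $\Gamma(H)$, so $\mathcal A$ is stable under all $\hat\nabla_A$.

Finally, the cylindrical functions $F_\ve=\ve^{-1}\Delta_\ve^2-|\sharp da|^2(X_t)$ satisfy
$$F_\ve\rightharpoonup0,\qquad D^SF_\ve\rightharpoonup\ell_t\big(2\hat\nabla_{\sharp da}da-d|\sharp da|^2\big).$$
With $A=\sharp da$, formula \eqref{eq:hess} shows that the last one-form takes $Y$ to
$$Y|A|^2-2\langle\nabla_YA,A\rangle=\beta_a(Y).$$
Thus $\beta_a\in\mathcal A$, and $\mathcal B\subseteq\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
We saw before Corollary~\ref{cor:gap} that (a) implies closability for all $x$ and $T$. The implication (a)$\Rightarrow$(d) follows from Theorem~\ref{th:otherS}(a), which is proved independently below.

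``(d)$\Rightarrow$(c)''. Apply (ii) at the base point $X_t$ to the function that defines $u_k$. By the Markov property,
$$\E_x|\sharp d_yu_k|^2\le C\,\E_x\Big[|D^S_tF|^2+\int_t^T|D^S_sF|^2ds\Big].$$
Integrate over $t$ and use \eqref{eq:mart}.

To deduce (a) from (b) or (c), it suffices to show that every $\beta\in\mathcal B$ vanishes on $H$. Lemma~\ref{le:bracket} then gives $\beta_a=0$ for all $a$, that is, $\nabla g=0$.

``(b)$\Rightarrow$(a)''. Suppose that $\mathcal N=0$ for one pair $x,T$, and fix $t\in(0,T)$. Lemma~\ref{le:null} gives $\ell_t(\beta)=0$. Letting $s\uparrow t$, we find $\sharp\beta(X_t)=0$ almost surely. The law of $X_t$ has full support, by the Stroock--Varadhan support theorem and the Chow--Rashevskii theorem. So $\sharp\beta=0$ on $M$.

``(c)$\Rightarrow$(a)''. Fix $x$ and choose $f$ with $df_x=\beta_x$. The Poincar\'e inequality extends to $\mathcal G$, which contains $(f(X_t),\ell_t(df-\beta))$ by Lemma~\ref{le:null}. Hence, as $t\downarrow0$,
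$$t|\sharp\beta_x|^2+o(t)=\Var_x(f(X_t))\le C\|\ell_t(df-\beta)\|_{\mathbb L}^2=O(t^2).$$
So $\sharp\beta_x=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:otherS}}
Put $m_s=\E_x[\tilde D_sF|\sF_s]$. Since $R^S_{s,r}$ is $\sF_r$-measurable, Theorem~\ref{th:formulas}(c) gives
\begin{equation}\label{eq:m}
m_s=\E_x[D^S_sF|\sF_s]-\frac12\int_s^T\E_x\big[(R^S_{s,r})^*m_r\big|\sF_s\big]\,dr.
\end{equation}

\begin{proof}[Proof of {\rm(a)}]
Assume \eqref{eq:K} and $T\le1$. By \eqref{eq:J}, the Markov property and compactness, $\E_x[|J^S_{s,r}-\ptr_r|^2|\sF_s]\le C'T$. So \eqref{eq:R} gives
$$\E_x\big[|R^S_{s,r}|^2\big|\sF_s\big]^{1/2}\le K':=K+C\sqrt T.$$
The conditional Cauchy--Schwarz inequality in \eqref{eq:m} yields
$$\|m_s\|_{L^2}\le\|D^S_sF\|_{L^2}+\frac{K'}2\int_s^T\|m_r\|_{L^2}\,dr.$$
As in Part~I of the proof of Theorem~\ref{th:main}, Gronwall's lemma gives $\|m_s\|^2_{L^2}\le\Theta_s(F)$, where $\Theta_s$ is formed with $D^S$ and $K'$. This proves (ii) and (iv).

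Conversely, the implication (iv)$\Rightarrow$(ii) holds for each fixed $T$ and $K'$, and Lemma~\ref{le:short} then gives \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Sufficiency follows from Theorem~\ref{th:main}. For necessity, each of (i)--(iv) implies (ii), which now reads $|\E_x\tilde D_0F|^2\le\E_x|D_0^SF|^2$. Adding a function of $X_0$ to $F$ adds the same arbitrary vector to $\tilde D_0F$ and $D^S_0F$. This forces $\E_x\tilde D_0F=\E_xD^S_0F$. By \eqref{eq:m} and the Clark--Ocone formula, for $v\in H_x$,
$$\E_x\Big[F\int_0^T\langle R^S_{0,r}v,dB_r\rangle\Big]=\E_x\int_0^T\langle R^S_{0,r}v,m_r\rangle\,dr=0.$$
Since $\FC$ is dense, $R^S_{0,r}=0$ for all $r$, almost surely, and this holds for every $x$. Taking $r=0$ gives $\Ric_H=0$. The Markov property gives $R^S_{s,r}=0$, so $D^S=\tilde D=D$ by Theorem~\ref{th:formulas}(c).

Let $S=0$. Then $R^0_{0,r}=\ptr_r^{-1}\Ric\,\hptr_r$ on $H_x$. Consider the set of one-forms $\beta$ such that $\beta(\hptr_rv)=0$ almost surely, for all $x$, $v\in H_x$ and $r\ge0$. Its elements vanish on $H$. It is stable under $\hat\nabla_A$, because the martingale part in \eqref{eq:Ito} must vanish. It also contains the forms $\langle\Ric(\cdot),A\rangle$. By Lemma~\ref{le:bracket}, $\Ric=0$. Conversely, if $\Ric=0$, then $D=D^0$ by definition.
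\end{proof}

\section{Examples and counterexamples}\label{sec:ex}
We take $Z=0$ throughout this section.

\subsection{Contact manifolds of dimension three}
Consider a Lie group with a left-invariant orthonormal frame $A_1,A_2$ of $H$ such that
$$[A_1,A_2]=U,\qquad [U,A_1]=aA_2,\qquad [U,A_2]=-bA_1.$$
The complement $V=\spn\{U\}$ is metric preserving only if $a=b$. For the connection \eqref{eq:Hl} we have $\nabla_{A_i}A_j=0$, $\nabla_UA_1=\frac{a+b}2A_2$ and $\nabla_UA_2=-\frac{a+b}2A_1$. Hence $\Ric_H=\frac{a+b}2\id$, and (i)--(v) hold exactly when $K\ge|a+b|/2$. This includes the group of motions of the plane, where $b=0<a$.

There may be no metric preserving complement at all. A closed oriented hyperbolic $3$-manifold carries a contact structure \cite{Mar71}. A metric preserving complement would define a Riemannian flow on the manifold or on a double cover. By Carri\`ere's classification \cite{Car84}, a closed oriented $3$-manifold with such a flow is Seifert fibered or a torus bundle, and so is not hyperbolic. Theorem~\ref{th:main} and Corollary~\ref{cor:gap} nevertheless apply to every metric on these contact structures.

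\subsection{A metric preserving complement that needs the correction}
Let $\mathfrak g$ have a basis $E_1,\dots,E_7$ whose non-zero brackets, up to antisymmetry, are
$$[E_1,E_j]=E_{j+1}\quad(2\le j\le5),\qquad [E_2,E_5]=E_7,\qquad [E_3,E_4]=-E_7.$$
The bracket is graded with degrees $1,1,2,3,4,5,5$. So the Jacobi identity only has to be checked on $(E_1,E_2,E_3)$ and $(E_1,E_2,E_4)$, where it holds. The structure constants are rational, so the simply connected group has a compact quotient $M$ to which left-invariant objects descend. Let $E_1,E_2$ be an orthonormal frame of $H$, and put
$$V=\spn\{E_3,\ E_4,\ E_5,\ E_6-E_2,\ E_7+E_1\}.$$

\begin{proposition}\label{pr:nil}
The complement $V$ is metric preserving, and $\nabla^{g,V}$ has $\Ric_H=0$. With $K=0$, each of {\rm(i)--(iv)} holds for $D$ and fails for the gradient $D^0$ of \cite{CGT}.
\end{proposition}
\begin{proof}
Since $[E_1,E_2]\in V$, the frame $E_1,E_2$ is parallel in horizontal directions. We have $\pr_HE_6=E_2$ and $\pr_HE_7=-E_1$. Among the five fields spanning $V$, only $E_5$ has a bracket with $E_1$ or $E_2$ outside $V$. It gives
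$$\nabla_{E_5}E_1=-E_2,\qquad \nabla_{E_5}E_2=E_1.$$
This map is skew-symmetric, so $V$ is metric preserving.

The only bracket of basis elements with an $E_5$-component is $[E_1,E_4]$. So the only non-zero curvature term is $\mathbf R(E_4,E_1)=\nabla_{E_5}$, acting on the frame. Hence $\Ric_H=0$, while $\Ric(E_4)=-E_2$. Apply Theorem~\ref{th:main} and Corollary~\ref{cor:CGT}(c).
\end{proof}

\subsection{Enlarging the constant does not replace the correction}
By Theorem~\ref{th:otherS}(a), inequalities (ii) and (iv) survive for $D^0$ in short time if $K$ is enlarged. This is false for (iii).

Let $N$ be a compact Heisenberg manifold with frame $A_1,A_2,[A_1,A_2]$, fibering over $(\mathbb R/2\pi\mathbb Z)^2$ so that $A_1,A_2$ project to the coordinate fields. Let $\alpha$ be the one-form dual to $[A_1,A_2]$. On $M=N\times(\mathbb R/2\pi\mathbb Z)^2$, with coordinates $p,q$ on the second factor, let $A_1,A_2,\partial_p,\partial_q$ be an orthonormal frame of $H$. Define a compatible connection by
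$$\nabla A_i=0,\qquad \nabla\partial_p=\sin q\;\alpha\otimes\partial_q,\qquad \nabla\partial_q=-\sin q\;\alpha\otimes\partial_p.$$
Then $\Ric=\cos q\;\alpha\otimes\partial_p$, so $\Ric_H=0$.

\begin{proposition}
In this example {\rm(iii)} holds for $D$ with $K=0$, but fails for $D^0$ with every $K$.
\end{proposition}
\begin{proof}
The first claim is Theorem~\ref{th:main}. For the second, start at a point with $p=q=0$. The frame is parallel along $X$, and we write $B=(b,p,q)$ with $b\in\mathbb R^2$.

Each $B^i_t$ lies in the domain of the closure of $D^0$, with gradient $\ell_t(\theta^i)$, where $\theta^i$ is the corresponding coframe form. Indeed, it is the limit in graph norm of the cylindrical functions $\sum_k\sin(B^i_{t_{k+1}}-B^i_{t_k})$, since each term has an error of order $|t_{k+1}-t_k|^{3/2}$.

Define $z^\perp\in\mathbb R^2$ by $\langle v,z^\perp\rangle=\det(v,z)$. For $v\in\spn\{A_1,A_2\}$, the field $Y_t=J^0_{s,t}v$ has constant $A_1$- and $A_2$-components, and $\alpha(Y_t)=\det(v,b_t-b_s)$. Its $\partial_p$-component has differential $\alpha(Y_t)\sin q_t\circ dq_t$. The fields $\partial_p,\partial_q$ are $\hat\nabla$-parallel. Let $u$ be a piecewise linear path in $\mathbb R^2$ with $u_0=0$, and put $\Phi=\lambda\int_0^T\langle\dot u,db\rangle+\mu p_T$. Then
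$$D^0_s\Phi=\lambda\dot u_s+\mu\,\partial_p+\mu\int_s^T(b_t-b_s)^\perp\sin q_t\circ dq_t.$$

Suppose that (iii) holds for $D^0$ with some $K$. By \eqref{eq:CT}, the log-Sobolev inequality of Corollary~\ref{cor:gap} then holds for the closure of $D^0$. Apply it to $F=\e^{\Phi/2}/\E_x[\e^\Phi]^{1/2}$, which lies in the domain by truncation. The entropy is $\frac12(\lambda^2\int_0^T|\dot u|^2+\mu^2T)$. Under $F^2\,\mathbb P_x$, the process $(b-\lambda u,q)$ is a Brownian motion. Dividing by $\lambda^2$ and letting $\lambda\to\infty$, we get
$$\int_0^T|\dot u_s|^2ds\le C_T\,\E\int_0^T\Big|\dot u_s+\mu\int_s^T(u_t-u_s)^\perp\sin q_t\circ dq_t\Big|^2ds.$$
Take $u_t=\gamma_{t/T}$ and $\mu=\kappa T^{-2}$, and let $T\downarrow0$. Since $C_T\to1$, Brownian scaling gives, for all $\kappa\in\mathbb R$,
$$\int_0^1|\dot\gamma_s|^2ds\le\E\int_0^1\Big|\dot\gamma_s+\kappa\int_s^1(\gamma_t-\gamma_s)^\perp q_t\circ dq_t\Big|^2ds.$$
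The term linear in $\kappa$ must vanish. As $q_t\circ dq_t=q_t\,dq_t+\frac12dt$, its coefficient is
$$\int_0^1\!\!\int_0^t\det(\dot\gamma_s,\gamma_t-\gamma_s)\,ds\,dt=\int_0^1\!\!\int_0^t\det(\gamma_s,\dot\gamma_s)\,ds\,dt.$$
This is positive for the polygon through $(0,0)$, $(1,0)$ and $(1,1)$, a contradiction.
\end{proof}

\end{document}
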